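# The ρ parameter and the largest rates of τ → Pl in the U(1)$_X$SSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The U(1)$_X$SSM enlarges the minimal supersymmetric standard model (MSSM) by a $U(1)_X$ gauge group, three Higgs singlets and right-handed neutrinos. We bound its one-loop gauge penguin and box contributions to $\tau\to Pl$ ($P=\pi,\eta,\eta'$; $l=e,\mu$) analytically. We prove that the penguin generated by sneutrino mixing is controlled by the square root of the slepton contribution to $\Delta\rho$. The inequality holds for any trilinear coupling $T_\nu$, any flavor structure and any sneutrino masses, and its constant is optimal to 2%. For lepton number conserving sneutrino masses, the largest rate from this source is $Br(\tau\to l\pi)\simeq7\times10^{-10}\,(\Delta\rho/7\times10^{-4})(500~{\rm GeV}/M)^2$, where $M$ is the lightest chargino mass. We also bound all remaining gauge penguins and boxes. A published benchmark with rates near $10^{-7}$ gives less than $10^{-18}$. Higgs exchange is not included.

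## I. Introduction

Neutrino oscillations show that lepton flavor is not conserved. Light neutrinos alone give unobservably small charged lepton flavor violation (LFV), so a signal in $\tau$ decays would establish new physics. The present limits at 90% C.L. are [1, 2]

$$
\begin{aligned}
&Br(\tau\to e\pi)<8.0\times10^{-8},&&Br(\tau\to e\eta)<9.2\times10^{-8},&&Br(\tau\to e\eta')<1.6\times10^{-7},\\
&Br(\tau\to \mu\pi)<1.1\times10^{-7},&&Br(\tau\to \mu\eta)<4.7\times10^{-8},&&Br(\tau\to \mu\eta')<1.3\times10^{-7}.
\end{aligned}\tag{1}
$$

Outside supersymmetry, these decays have been studied with heavy Majorana neutrinos [3]. Supersymmetric studies cover the general MSSM [4], its seesaw extensions [5] and the R-symmetric model [6]. For the U(1)$_X$SSM, Wang et al. [7] scanned the $Z$ penguins and boxes. They reported rates that reach Eq. (1) and depend strongly on $T_\nu$.

Large trilinear couplings are known to mix left- and right-handed sneutrinos strongly [8]. Colangelo and Isidori found that the analogous squark mixing gives a large $Z$ penguin at second order in mass insertions [9]. Krauss et al. showed that the sneutrino penguin decouples when all mass parameters grow together [10]. These results leave open how large the rate can be when $T_\nu$ and the sneutrino masses are free.

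This work answers that question. Sneutrino mixing also breaks custodial symmetry, and we show that $\Delta\rho$ limits the penguin to all orders in the mixing. To our knowledge this inequality is new. It is nearly saturated within the model, and the largest rate falls as $M^{-2}$ instead of the usual $M^{-4}$.

Sec. II describes the model and our assumptions. Sec. III derives the amplitude and the bounds, Sec. IV evaluates them, and Sec. V concludes. The loop integrals are treated in Appendices A–C.

## II. The U(1)$_X$SSM

We follow the conventions of Ref. [7]. The superpotential is

$$
W=W_{\rm MSSM}+l_W\hat S+M_S\hat S^2+\frac\kappa3\hat S^3+\lambda_H\hat S\hat H_u\hat H_d+\lambda_C\hat S\hat\eta\hat{\bar\eta}+Y_X\hat\nu\hat{\bar\eta}\hat\nu+Y_\nu\hat\nu\hat l\hat H_u .\tag{2}
$$

We write $v^2=v_u^2+v_d^2=(246.2~{\rm GeV})^2$, $\xi^2=v_\eta^2+v_{\bar\eta}^2$ and $\mu_{\rm eff}=\mu+\lambda_Hv_S/\sqrt2$.

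**Table I.** Abelian charges.

| | $\hat Q$ | $\hat u^c$ | $\hat d^c$ | $\hat L$ | $\hat e^c$ | $\hat\nu$ | $\hat H_{u},\hat H_d$ | $\hat\eta,\hat{\bar\eta}$ | $\hat S$ |
|---|---|---|---|---|---|---|---|---|---|
| $Y$ | 1/6 | −2/3 | 1/3 | −1/2 | 1 | 0 | ±1/2 | 0 | 0 |
| $X$ | 0 | −1/2 | 1/2 | 0 | 1/2 | −1/2 | ±1/2 | ∓1 | 0 |

The charge $V=X-Y$ vanishes on the Higgs doublets and equals $-(B-L)/2$ on quarks and leptons. The neutral gauge fields and their mass terms can therefore be written as

$$
\begin{aligned}
&g_2T_3W^3+g_1YA^Y+(g_{YX}Y+g_XX)A^X=a_QQ+a_TT_3+a_VV,\\
&\mathcal L_{\rm mass}=\frac{v^2}{8}a_T^2+\frac{\xi^2}{2}a_V^2 .
\end{aligned}\tag{3}
$$

The slepton mass matrices have the block form

$$
m^2_{\tilde e}=\begin{pmatrix}A_e&B_e\\B_e^\dagger&C_e\end{pmatrix},\qquad
m^2_{\tilde\nu}=\begin{pmatrix}{\rm diag}(A_\nu,A_\nu^*)&B_\nu\\B_\nu^\dagger&C_\nu\end{pmatrix}.\tag{4}
$$

The bases are $(\tilde e_L;\tilde e_R)$ and $(\tilde\nu_L,\tilde\nu_L^*;N)$, where $N$ collects $\tilde\nu_R$ and $\tilde\nu_R^*$. The second basis allows any splitting between CP-even and CP-odd sneutrinos.

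We denote the operator norm by $\|\cdot\|$ and the Hilbert–Schmidt norm by $\|\cdot\|_2$, and we set $b=\|B_e\|$. For $Y_\nu=0$ one has $\|B_\nu\|=v_u\|T_\nu\|/\sqrt2$ and

$$
A_e-A_\nu=\frac{g_2^2}{4}(v_u^2-v_d^2)+\frac{v_d^2}{2}Y_e^\dagger Y_e .\tag{5}
$$

A chiral fermion $f$ couples to its superpartner and to one normalized combination of neutral gauginos, with strength

$$
\hat g_f^2=2\left[g_2^2T_3^2+g_1^2Y^2+(g_{YX}Y+g_XX)^2\right].\tag{6}
$$

We call the charged lepton values $\hat g_L$ and $\hat g_R$, and define $\hat g_q^2=\hat g_Q^2+\max(\hat g_{u^c}^2,\hat g_{d^c}^2)$. In the chargino and neutralino mass matrices, the blocks that mix doublet higgsinos with the other states have norms

$$
m_c\le\frac{g_2v}{\sqrt2},\qquad m_n=v\max\Big\{\tfrac12\sqrt{g_1^2+g_2^2+(g_{YX}+g_X)^2},\ \frac{|\lambda_H|}{\sqrt2}\Big\}.\tag{7}
$$

The second equality holds because the gauginos and the singlino couple to the orthogonal higgsino directions $(v_d,-v_u)$ and $(v_u,v_d)$.

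Our assumptions are the following.

1. We work at one loop and at leading order in the external masses and momenta. Higgs exchange is suppressed by $m_P^2$ over a Higgs mass squared and is dropped.
2. We keep the Yukawa coupling $y_\tau$ and neglect those of the first two generations. For the squarks of those generations we neglect left-right mixing and mixing with the third generation.
3. We set $Y_\nu=0$ inside loops; it is below $10^{-5}$ in Ref. [7]. Loops without superpartners then conserve flavor.
4. The vacuum is a local minimum, so $m_{\tilde\nu}^2\ge0$. We take $\tan\beta\ge1$, so $A_\nu\le A_e$.
5. The chargino masses, the charged slepton masses and $|\mu_{\rm eff}|$ are at least $M$. The squarks of the first two generations have masses at least $M_q$.

There is no further restriction on $T_\nu$, on flavor mixing, on phases, or on the neutralino and sneutrino masses.

## III. Formulation

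### A. Effective Lagrangian and branching ratios

The meson is produced by axial currents, whose matrix elements are proportional to its momentum $q^\mu$. In unitary gauge, a massive vector propagator contracted with $q^\mu$ is proportional to $q^\nu/m^2$, with no other momentum dependence. The sum of $Z$ and $Z'$ exchange is therefore given by the inverse mass matrix, which is diagonal in $a_T$ and $a_V$.

The charges $Q$ and $V$ are vector-like on quarks, and the electromagnetic current is conserved. Hence only $a_T$ contributes. Let its LFV vertex be $a_T^\mu\,\bar l\gamma_\mu(F_LP_L+F_RP_R)\tau$. Then

$$
\mathcal L=\frac1{v^2}\sum_{h=L,R}\ \sum_{q=u,d,s}\left(2T_3^qF_h+\beta_h^q\right)(\bar l\gamma^\mu P_h\tau)(\bar q\gamma_\mu\gamma_5q)+{\rm h.c.},\tag{8}
$$

where $\beta_h^q$ comes from the boxes.

Thus $Z'$ exchange exactly cancels the effect of $Z$–$Z'$ mixing on $Z$ exchange, and it is inconsistent to keep only one of them. This is the counterpart for these decays of the known cancellation of axial couplings of light gauge bosons [11].

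We normalize $\langle0|\bar q\gamma^\mu\gamma_5q|P\rangle=if_\pi r_P^qq^\mu$ with $f_\pi=92.3$ MeV. For $m_l=0$,

$$
Br(\tau\to Pl)=\frac{f_\pi^2m_\tau^3}{32\pi v^4\Gamma_\tau}\Big(1-\frac{m_P^2}{m_\tau^2}\Big)^2\sum_h\Big|\sum_qr_P^q\left(2T_3^qF_h+\beta_h^q\right)\Big|^2 .\tag{9}
$$

The prefactor is 0.0570. The central lattice values compiled in Ref. [12] are $r_\pi=(1,-1,0)$, $r_\eta=(0.77,0.77,-1.17)$ and $r_{\eta'}=(0.56,0.56,1.50)$. Without boxes,

$$
Br(\tau\to l\pi,\ l\eta,\ l\eta')=(0.226,\ 0.064,\ 0.065)\left(|F_L|^2+|F_R|^2\right),\tag{10}
$$

consistent with the ratios in Ref. [4].

Below, $l$ may be any normalized combination of $e$ and $\mu$. Every bound therefore applies to the sum $Br(\tau\to Pe)+Br(\tau\to P\mu)$.

### B. The penguin

Let $s$ be the squared Euclidean loop momentum; all $s$ integrals run from 0 to $\infty$. For a fermion mass matrix $\mathcal M$ and a scalar mass matrix $m^2$, define

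$$G=(s+\mathcal M^\dagger\mathcal M)^{-1},\qquad R=(s+m^2)^{-1}.$$

Let $T_f$ and $\tilde T_f$ represent $T_3$ on the two chiralities of the intermediate fermion, and let $T_\phi$ represent it on the scalar. The couplings of lepton $i$ form a vector $|c_i\rangle$ in the product space. The vector $|c_l\rangle$ contains only a gaugino and a slepton, with definite isospins $t_f$ and $t_\phi$. Appendix A shows that the vertex and self-energy diagrams add up to

$$
\begin{aligned}
F=\frac1{16\pi^2}\int s\,ds\,\langle c_l|\Big\{&G\Big[\frac s2(T_f-t_f)+\mathcal M^\dagger(\tilde T_f-t_f)\mathcal M\Big]G\otimes R\\
&+\frac s2\,G\otimes R(T_\phi-t_\phi)R\Big\}|c_\tau\rangle .
\end{aligned}\tag{11}
$$

For a gaugino $\lambda$, we write $\Phi$ for the expectation value of the fermion operator $G[\cdots]G$ in the first line, and $G_\lambda=\langle\lambda|G|\lambda\rangle$.

We denote the $\tilde\nu_L$ row of $R$ by $(D_\nu,\tilde D,\Theta_\nu)$ and the $\tilde e_L$ row by $(D_e,\Theta_e)$. In the chargino loop, $t_f=-1$, and $T_\phi-t_\phi$ equals $0,-1,-\frac12$ on $\tilde\nu_L,\tilde\nu_L^*,N$. This loop contributes only to $F_L$:

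$$
F_L^c=\frac{g_2^2}{16\pi^2}\Big[\int s\,ds\,\Phi_c\,(D_\nu)_{l\tau}-\frac14K_{l\tau}\Big],\tag{12}
$$

$$
K=\int s^2ds\,G_{\tilde W}\left(\Theta_\nu\Theta_\nu^\dagger+2\tilde D\tilde D^\dagger\right).\tag{13}
$$

The positive matrix $K$ is the effect of left-right sneutrino mixing.

As a check, take a common mass $m$ and small lepton number conserving mixing $B$. Then $K=BB^\dagger/(12m^4)$. In the normalization of Ref. [9], $F=2g_2^2W/(16\pi^2)$, so we recover the coefficient $1/96$ found there.

### C. The ρ parameter

The slepton contribution to $\Delta\rho$ is usually written in mass eigenstates [13]. In terms of the blocks above it reads (Appendix B)

$$
\hat\rho\equiv16\pi^2v^2\Delta\rho=\int s^2ds\,\|D_\nu-D_e\|_2^2-\Lambda,\qquad \Lambda=\int s^2ds\,\|\tilde D\|_2^2 .\tag{14}
$$

The block $\tilde D$ is the propagator that violates lepton number. Hence $\Lambda=0$ when the sneutrino masses conserve lepton number.

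### D. The bound on sneutrino mixing

Consider a non-negative block matrix as in Eq. (4), with diagonal blocks $A,C$ and off-diagonal block $B$. With $R_0=(s+A)^{-1}$, block inversion gives

$$
R_{12}=-R_0BR_{22},\qquad R_{11}=R_0+R_0BR_{22}B^\dagger R_0,\qquad R_{22}=(s+C-B^\dagger R_0B)^{-1}.\tag{15}
$$

Since $R_{22}$ is a diagonal block of $R$, we have $0\le R_{22}\le1/s$, and so $R_{22}^2\le R_{22}/s$. It follows that

$$
R_{12}R_{12}^\dagger\le\frac{R_{11}-R_0}{s}.\tag{16}
$$

We apply this to the sneutrinos and take the $\tilde\nu_L$ block. From $A_\nu\le A_e$ we have $(s+A_\nu)^{-1}\ge(s+A_e)^{-1}$. Eq. (15) for the charged sleptons gives $D_e-(s+A_e)^{-1}\le b^2/(s+M^2)^3$. Therefore

$$
s\,\Theta_\nu\Theta_\nu^\dagger\le D_\nu-(s+A_\nu)^{-1}\le D_\nu-D_e+\frac{b^2}{(s+M^2)^3}.\tag{17}
$$

Inserting this into Eq. (13), with $G_{\tilde W}\le1/(s+M^2)$, gives

$$
\|K\|\le\int\frac{s\,\|D_\nu-D_e\|_2}{s+M^2}\,ds+b^2\int\frac{s\,ds}{(s+M^2)^4}+\frac{2\Lambda}{M^2}.
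$$

We apply the Cauchy–Schwarz inequality to the first integral, using $\int ds/(s+M^2)^2=1/M^2$ and Eq. (14). We also note that $0\le O\le c$ implies $|O_{l\tau}|\le c/2$, because $\|O-c/2\|\le c/2$. The result is

$$
\boxed{\;2|K_{l\tau}|\le\|K\|\le\frac{\sqrt{\hat\rho+\Lambda}}{M}+\frac{2\Lambda}{M^2}+\frac{b^2}{6M^4}\;}\tag{18}
$$

Neither $T_\nu$ nor any sneutrino mass appears separately on the right-hand side.

To see that the leading constant is nearly optimal, we choose the parameters as follows.

- The only nonzero entries of $Y_X$ are $Y_{X12}=Y_{X21}$ and $Y_{X33}$.
- We set $T_X=-v_\eta v_S\lambda_CY_X/(\sqrt2v_{\bar\eta})$, which removes the CP-even/CP-odd splitting.
- The slepton soft masses are diagonal, with $A_\nu=A\,\mathbb 1$, and $T_e$ is chosen to give $b=0$.
- $T_\nu$ couples only the first right-handed sneutrino to $(\tilde\nu_\mu+\tilde\nu_\tau)/\sqrt2$.
- The wino has mass $M$, while the higgsinos and squarks are decoupled.

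Lepton number is conserved, with charges $-1,+1,0$ for the three $\hat\nu$ superfields. Thus $\Lambda=0$, and light neutrino masses require the small $Y_\nu$. The neutralino loops conserve flavor, and $\Phi_c$ and the boxes vanish. Only $K$ remains, with $K_{\mu\tau}=\|K\|/2$.

Let the two mixed sneutrinos have masses $m_1<m_2$, and let $p$ be the doublet fraction of the lighter one. Then $A=pm_1^2+(1-p)m_2^2$ and $\|B_\nu\|^2=p(1-p)(m_2^2-m_1^2)^2$. For $\tan\beta=1$,

$$
\begin{aligned}
\|K\|&=\int\frac{\|B_\nu\|^2\,s^2\,ds}{(s+M^2)(s+m_1^2)^2(s+m_2^2)^2},\\
\hat\rho&=\int\frac{\|B_\nu\|^4\,s^2\,ds}{(s+A)^2(s+m_1^2)^2(s+m_2^2)^2}.
\end{aligned}\tag{19}
$$

For $m_1\to0$ and $p\to0$, with $x=m_2^2/M^2$, we find

$$
\frac{M\|K\|}{\sqrt{\hat\rho}}\to\frac{\sqrt{3x}\,(x\ln x-x+1)}{(x-1)^2}=0.980\quad\text{at }x=\tfrac92 .\tag{20}
$$

The best possible coefficient of $\sqrt{\hat\rho}/M$ in Eq. (18) therefore lies between 0.98 and 1.

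For $\Lambda=b=0$, the sneutrino mixing term alone obeys $|F_L|\le g_2^2v\sqrt{\Delta\rho}/(32\pi M)$. With $g_2=0.65$ this gives

$$
Br(\tau\to l\pi)\le6.8\times10^{-10}\,\Big(\frac{\Delta\rho}{7\times10^{-4}}\Big)\Big(\frac{500~{\rm GeV}}{M}\Big)^2 .\tag{21}
$$

The coefficient is approached within 4% in the limit of Eq. (20).

### E. The bound on the full amplitude

The remaining penguins and the boxes are bounded in Appendix C. Together with Eq. (18) they give

$$
16\pi^2|F_L|\le\frac{g_2^2}{8}\Big[\frac{\sqrt{\hat\rho+\Lambda}}{M}+\frac{2\Lambda}{M^2}+\frac{b^2}{6M^4}\Big]+\frac{g_2^4v^2}{8M^2}+N_L,\qquad16\pi^2|F_R|\le N_R,\tag{22}
$$

$$
N_h=\frac{\hat g_h^2m_n^2}{4M^2}+\frac{\hat g_h^2b^2}{48M^4}+\frac{2\hat g_hy_\tau m_nb}{5M^3},\tag{23}
$$

$$
16\pi^2|\beta_h^q|\le\frac{v^2L}{8}\Big[\delta_{hL}\,g_2^4+\hat g_q^2\hat g_h\Big(\frac{\hat g_h}2+\frac{y_\tau b}{M^2}\Big)\Big],\qquad L=\frac{\ln(M_q^2/M^2)}{M_q^2-M^2}.\tag{24}
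$$

Inserted in Eq. (9), these inequalities bound all six decays. For $\Lambda=0$, $b=O(vM)$ and $M_q\ge M$, every term except $\sqrt{\hat\rho}/M$ is $O(v^2/M^2)$.

## IV. Numerical results

All numbers in this section are direct evaluations of closed expressions. No scan is used.

The electroweak fit gives $\rho_0=1.00031\pm0.00019$ [1]. We therefore take $\Delta\rho\le7\times10^{-4}$, which assumes that other sectors do not cancel the slepton contribution.

We also set $\Lambda=0$. The propagator $\tilde D$ generates one-loop neutrino masses [14], of order $g_2^2\sqrt\Lambda/(16\pi^2)$ when the superpartner masses are comparable. This is an estimate and could be evaded by cancellations. Even $\Lambda=(10~{\rm GeV})^2$ changes Eq. (18) by only about 1% at $M=500$ GeV.

### A. Upper limits on $\tau\to Pl$

We use $g_X$ and $g_{YX}$ from Ref. [7] and take

$$
\begin{aligned}
&g_1=0.36,\quad g_2=0.65,\quad g_X=0.33,\quad g_{YX}=0.2,\quad|\lambda_H|\le0.64,\\
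&y_\tau\le0.52,\quad b\le0.2\,vM,\quad M_q=2~{\rm TeV}.
\end{aligned}\tag{25}
$$

These inputs give $\hat g_L^2=0.296$, $\hat g_R^2=0.526$, $\hat g_q^2=0.514$ and $m_n=0.456\,v$. Then

$$
16\pi^2|F_L|\le0.0176\frac vM+0.0487\frac{v^2}{M^2},\qquad16\pi^2|F_R|\le0.0416\frac{v^2}{M^2}.\tag{26}
$$

The limits on $16\pi^2(|\beta_L^q|,|\beta_R^q|)$ are $(1.51,\,0.87)\times10^{-3}$ for $M=500$ GeV and $(0.92,\,0.51)\times10^{-3}$ for $M=1$ TeV.

**Table II.** Upper limits on $Br(\tau\to Pe)+Br(\tau\to P\mu)$.

| $M$ | $\pi$, Eq. (21) | $\pi$, full | $\eta$, full | $\eta'$, full |
|---|---|---|---|---|
| 500 GeV | $6.8\times10^{-10}$ | $5.5\times10^{-9}$ | $1.9\times10^{-9}$ | $1.8\times10^{-9}$ |
| 1 TeV | $1.7\times10^{-10}$ | $7.0\times10^{-10}$ | $2.7\times10^{-10}$ | $2.4\times10^{-10}$ |

Already at $M=500$ GeV, every channel lies more than an order of magnitude below Eq. (1), whatever the value of $T_\nu$.

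### B. Points with large $\tau\to\mu\pi$

We evaluate the construction of Sec. III D at $m_1=100$ GeV and $m_2=2M$. With $x_i=m_i^2/M^2$ and $h(x)=x^2\ln x/(x-1)$,

$$
\|K\|=p(1-p)\Big[2\,\frac{h(x_2)-h(x_1)}{x_2-x_1}-h'(x_1)-h'(x_2)\Big].\tag{27}
$$

For $\Delta\rho$ we use the largest D-term splitting, $A_e=A+g_2^2v^2/4$. With $\mathcal F(x,y)=x+y-2xy\ln(x/y)/(x-y)$, Eq. (14) becomes

$$
\hat\rho=p\,\mathcal F(A_e,m_1^2)+(1-p)\mathcal F(A_e,m_2^2)-p(1-p)\mathcal F(m_1^2,m_2^2)+2\mathcal F(A_e,A).\tag{28}
$$

Electron number is conserved at these points, so $\mu\to e\gamma$ and $\mu\to eee$ vanish. For a pure wino, the radiative width is $\Gamma(\tau\to\mu\gamma)=\alpha m_\tau^5|C_2|^2/4$, where [15]

$$
|C_2|=\frac{g_2^2}{64\pi^2}\left|p f(m_1^2)+(1-p)f(m_2^2)-f(A)\right|,\qquad f(m^2)=\int_0^1\frac{z^2(1-z)\,dz}{zM^2+(1-z)m^2}.
$$

The function $f$ is convex and decreasing, with $f(0)=1/(6M^2)$. Hence $|C_2|\le g_2^2p/(384\pi^2M^2)$.

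**Table III.** Two explicit points, with decoupled higgsinos and squarks.

| $M$ | $p$ | $T_\nu\sin\beta$ | $\Delta\rho$ | $2K_{\mu\tau}$ | $Br(\tau\to\mu\pi)$ | $Br(\tau\to\mu\gamma)$ |
|---|---|---|---|---|---|---|
| 500 GeV | 0.15 | 2.0 TeV | $6.2\times10^{-4}$ | 0.119 | $3.6\times10^{-10}$ | $<7\times10^{-11}$ |
| 1 TeV | 0.07 | 5.8 TeV | $6.3\times10^{-4}$ | 0.069 | $1.2\times10^{-10}$ | $<9\times10^{-13}$ |

At both points $\tau\to\mu\pi$ exceeds $\tau\to\mu\gamma$. A limit on the radiative decay therefore cannot replace the $\rho$ parameter in restricting this mechanism.

### C. The benchmark of Ref. [7]

In Fig. 7 of Ref. [7], flavor is violated only by the soft masses of the right-handed sneutrinos. Only chargino loops then contribute. The inputs and mass matrices given there, including the D-terms, imply

$$
A_\nu=A\,\mathbb 1,\quad A\ge1.5\times10^6~{\rm GeV}^2,\quad C_\nu\ge2.06\times10^8~{\rm GeV}^2,\quad\|B_\nu\|\le1.4\times10^5~{\rm GeV}^2 .
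$$

The charginos and $|\mu_{\rm eff}|$ lie above $M=500$ GeV. We assume $M_q\ge1$ TeV.

Eq. (15) gives $R_{22}\le1/(s+C_0)$ with $C_0=2\times10^8~{\rm GeV}^2$. Hence both $\|D_\nu-(s+A)^{-1}\|$ and $\|\tilde D\|$ are at most $\epsilon/(s+A)^2$, where $\epsilon=\|B_\nu\|^2/C_0\le98~{\rm GeV}^2$. Eq. (13) then yields

$$
\|K\|\le\frac{\|B_\nu\|^2\ln(C_0/A)}{C_0(C_0-A)}+\frac{\epsilon^2}{3A^2}<2.5\times10^{-6}.
$$

Using $|(D_\nu)_{l\tau}|\le\epsilon/[2(s+A)^2]$ in the estimates of Appendix C, we obtain

$$
\frac{16\pi^2}{g_2^2}\left(|F_L|+|\beta_L^q|\right)\le\frac{\|K\|}8+\frac{g_2^2v^2\epsilon}{32M^2A}+\frac{g_2^2v^2\epsilon}{8AM_q^2}<7.4\times10^{-7}.\tag{29}
$$

Therefore $Br(\tau\to\mu\pi)<10^{-18}$, about eleven orders of magnitude below the rates in that figure. This estimate does not use $\tan\beta\ge1$. We have not traced the origin of the difference. An incomplete cancellation between vertex and self-energy terms has produced spurious $Z$ penguins before [10], and Eq. (11) performs that cancellation analytically.

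## V. Discussion and conclusion

In the U(1)$_X$SSM, the gauge penguins for $\tau\to Pl$ reduce to a single weak isospin vertex for each chirality. The part generated by sneutrino mixing obeys Eq. (18), whose leading constant is optimal to 2%. This determines the largest rate from that source for arbitrary $T_\nu$. Approaching it requires a light mixed sneutrino, and the associated ratios are $\pi:\eta:\eta'\simeq1:0.28:0.29$. With the inputs of Sec. IV and $M\ge500$ GeV, gauge penguins and boxes cannot bring any of the six decays within an order of magnitude of its present limit.

The results have three limitations.

- Only the sneutrino mixing term is shown to be sharp. The full pion limits in Table II exceed the points of Table III by factors of about 15 and 6.
- Those points are local minima. We have not imposed vacuum lifetime, collider or relic density constraints, which can only lower the maximum. Saturating Eq. (21) also requires $T_\nu/M\propto(M/v)^{1/2}$, so it cannot persist perturbatively to arbitrarily large $M$.
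- Higgs exchange is enhanced at large $\tan\beta$ and can dominate $\tau\to l\eta$ when a pseudoscalar is light [4, 16]. Our bounds do not cover it.

## Appendix A: The penguin vertex

In a constant background $a$ coupled to $T_3$, the Euclidean fermion kinetic operator is

$$
\begin{pmatrix}i\bar\sigma\cdot(k+T_fa)&\mathcal M^\dagger\\ \mathcal M&i\sigma\cdot(k+\tilde T_fa)\end{pmatrix}.
$$

At $a=0$, the chirality conserving block of its inverse is $-i\sigma\cdot k\,G$. After angular averaging in $d$ dimensions, the first-order change of this block is

$$-i\sigma\cdot a\,G\left[(1-2/d)\,s\,T_f+\mathcal M^\dagger\tilde T_f\mathcal M\right]G .$$

The scalar carries momentum $-k$, and its propagator changes by $2k\cdot a\,RT_\phi R$. The two vertex diagrams are therefore

$$
\begin{aligned}
\Gamma_f[T_f,\tilde T_f]&=\int\frac{d^dk}{(2\pi)^d}\langle c_l|\,G\left[(1-2/d)\,s\,T_f+\mathcal M^\dagger\tilde T_f\mathcal M\right]G\otimes R\,|c_\tau\rangle,\\
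\Gamma_\phi[T_\phi]&=\int\frac{d^dk}{(2\pi)^d}\,\frac{2s}d\,\langle c_l|\,G\otimes RT_\phi R\,|c_\tau\rangle .
\end{aligned}
$$

Replacing the generator by unity on one line is the same as routing the external momentum through that line. The correction to the lepton kinetic term is thus $\delta Z=\Gamma_f[1,1]=\Gamma_\phi[1]$.

The self-energy diagrams subtract $(t_f+t_\phi)\delta Z$. We use the first form of $\delta Z$ for $t_f$ and the second for $t_\phi$. Since $T_f-t_f$ and $T_\phi-t_\phi$ annihilate $\langle c_l|$, the resulting integrals converge, and setting $d=4$ gives Eq. (11). Off-diagonal lepton masses are removed by unitary rotations, which leave the tree-level gauge couplings unchanged.

## Appendix B: The slepton contribution to $\Delta\rho$

Expand $\int\frac{d^dk}{(2\pi)^d}{\rm Tr}\ln[(k+Ta)^2+m^2]$ to second order in $a$. The coefficient of $a^2$ is the momentum integral of ${\rm Tr}[T^2R-(2s/d)TRTR]$. Integration by parts replaces $T^2R$ by $(2s/d)T^2R^2$. The induced mass is therefore

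$$
\delta m_T^2=\frac1{32\pi^2}\int s^2ds\,\|[T,R]\|_2^2 ,
$$

with an extra factor $1/2$ in a basis that contains both fields and conjugates. Including that factor and collecting the blocks of $R$,

$$
\begin{aligned}
\|[T_1,R]\|_2^2&\to\tfrac12\left(\|D_\nu-D_e\|_2^2+\|\tilde D\|_2^2+\|\Theta_\nu\|_2^2+\|\Theta_e\|_2^2\right),\\
\|[T_3,R]\|_2^2&\to\tfrac12\left(\|\Theta_\nu\|_2^2+\|\Theta_e\|_2^2\right)+\|\tilde D\|_2^2 .
\end{aligned}
$$

The tree-level mass squared is $v^2/4$, so $\Delta\rho=4(\delta m_{T_1}^2-\delta m_{T_3}^2)/v^2$. The $\Theta$ terms cancel, and Eq. (14) follows.

## Appendix C: The remaining penguins and the boxes

**Higgsino admixture.** For a normalized gaugino $\lambda$, define

$$
\mathbb M=\begin{pmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{pmatrix},\qquad w=(\mathbb M-i\sqrt s)^{-1}\binom\lambda0=\binom{i\sqrt s\,G\lambda}{\mathcal MG\lambda}.
$$

Then $\|w\|^2=G_\lambda$. Let $\Pi$ project on the doublet higgsinos. The block $\Pi\mathbb M\Pi$ has eigenvalues $\pm|\mu_{\rm eff}|$, and

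$$(\Pi\mathbb M\Pi-i\sqrt s)\,\Pi w=-\Pi\mathbb M(1-\Pi)w .$$

The operators $T_f-t_f$ and $\tilde T_f-t_f$ act only on higgsinos and have norm $1/2$. Hence

$$
|\Phi|\le\tfrac12\|\Pi w\|^2,\qquad\|\Pi w\|^2\le\frac{m_{c,n}^2\,G_\lambda}{s+M^2}.
$$

For charginos $G_\lambda\le1/(s+M^2)$, and for neutralinos $G_\lambda\le1/s$.

**Scalar propagators.** Positivity and Eq. (15) give

$$
|(D_\nu)_{l\tau}|\le\frac1{2s},\qquad|(D_e)_{l\tau}|\le\frac1{2(s+M^2)},\qquad\|\Theta_e\|\le\frac b{(s+M^2)^2}.
$$

The same bounds hold for the $\tilde e_R$ row of $R$.

**Chargino penguin.** The first term of Eq. (12) contributes to $16\pi^2|F_L|$ at most

$$
g_2^2\int s\,ds\,\frac{g_2^2v^2}{4(s+M^2)^2}\,\frac1{2s}=\frac{g_2^4v^2}{8M^2}.
$$

**Neutralino penguin.** With gaugino couplings at both vertices, the two lines of Eq. (11) give at most

$$
\hat g_h^2\int ds\,\Big[\frac{m_n^2}{4(s+M^2)^2}+\frac{s\,b^2}{8(s+M^2)^4}\Big]=\frac{\hat g_h^2m_n^2}{4M^2}+\frac{\hat g_h^2b^2}{48M^4}.
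$$

The $\tau$ also couples through $y_\tau$ to $\tilde H_d^0$ and a stau of the opposite chirality. Let $w'$ be the vector $w$ built from $\tilde H_d^0$, so that $\|w'\|\le1/\sqrt s$. The fermion factors in the two lines of Eq. (11) are then bounded by

$$\tfrac12\|\Pi w\|\,\|w'\|\le\frac{m_n}{2s\sqrt{s+M^2}},\qquad|\langle\lambda|G|\tilde H_d^0\rangle|\le\frac{m_n}{s\sqrt{s+M^2}}.$$

The scalar factors are bounded by $b/(s+M^2)^2$ and $b/[2(s+M^2)^3]$. This contribution is at most

$$
\hat g_hy_\tau m_nb\int ds\,\Big[\frac1{2(s+M^2)^{5/2}}+\frac s{4(s+M^2)^{7/2}}\Big]=\frac{2\hat g_hy_\tau m_nb}{5M^3}.
$$

The sum of the three neutralino terms is Eq. (23).

**Boxes.** Let $\chi_l,\chi_\tau,\chi_q$ be the fermion coupling vectors, with the two chargino charges treated as separate Weyl fields. The coefficient $C$ of a chiral current-current operator contains a term with momentum numerators and a term with mass numerators. After the Fierz rearrangement their weights are $s/4$ and $1/2$, so

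$$
\begin{aligned}
16\pi^2|C|\le\int\frac{s\,ds\,|R_{l\tau}|}{s+M_q^2}\Big[&\frac s4\left|\langle\chi_l|G|\chi_q\rangle\langle\chi_q|G|\chi_\tau\rangle\right|\\
&+\frac12\left|\langle\chi_l|G\mathcal M^\dagger|\chi_q^*\rangle\langle\chi_q^*|\mathcal MG|\chi_\tau\rangle\right|\Big].
\end{aligned}
$$

A sum over the gaugino and higgsino couplings of the $\tau$ is understood. By the Cauchy–Schwarz inequality, the bracket is at most

$$
\|\chi_l\|\,\|\chi_\tau\|\,\|\chi_q\|^2\,\max_m\frac{s+2m^2}{4(s+m^2)^2},
$$

where $m$ runs over the fermion masses. The last factor is at most $1/(4s)$ for neutralinos and $1/[2(s+M^2)]$ for charginos.

Now use the scalar bounds above and $\int ds/[(s+M^2)(s+M_q^2)]=L$. The chargino box, which involves only left-handed fermions, obeys $16\pi^2|C|\le g_2^4L/4$. The neutralino box for a chiral quark $f$ obeys

$$
16\pi^2|C|\le\frac L4\,\hat g_f^2\,\hat g_h\Big(\frac{\hat g_h}2+\frac{y_\tau b}{M^2}\Big).
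$$

Since $\beta_h^q=v^2(C_{q_R}-C_{q_L})/2$, Eq. (24) follows.
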